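\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cx}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Khinchin inequalities for Gaussian quadratic forms]
{Sharp Khinchin inequalities for Gaussian quadratic forms and the moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szarek and Haagerup found the best constants in the Khinchin inequality, which compares the $L_p$ and $L_2$ norms of a Rademacher sum. We solve the same problem for centered Gaussian quadratic forms, that is, for the second Wiener chaos, for all $p>0$. The extremal form changes from $g_1g_2$ to $g^2-1$ at a unique exponent $p_*\in(1,2)$. The proof treats the conditions satisfied by an extremal form as a moment problem. We also find the best constant in the $L_p$--$L_q$ inequality for centered log-concave random variables for all real $p>q\ge 2$, and for $p=2$, $1<q<2$.
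\end{abstract}

\maketitle

\section{Introduction}

Comparison of moments is one of the basic tools of probability and high-dimensional geometry. For a random variable $X$ and $p>0$ put $\|X\|_p=(\E|X|^p)^{1/p}$. The Khinchin inequality says that $\|X\|_p$ and $\|X\|_2$ are equivalent on linear combinations of independent random signs. The best constants were found by Szarek \cite{Sz} for $p=1$ and by Haagerup \cite{H} in general.

Let $g,g_1,g_2,\ldots$ be independent standard Gaussian random variables. For linear forms in the $g_i$ the corresponding question is trivial, and the first interesting case is that of {\it centered Gaussian quadratic forms}
$$Q=\sum_{i,j=1}^n m_{ij}g_ig_j-\sum_{i=1}^n m_{ii},\qquad m_{ij}\in\R .$$
These are dense in the second Wiener chaos. By hypercontractivity, there are positive constants $A_p$ and $B_p$, independent of $n$ and $Q$, such that
\begin{equation}\label{Kh}
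A_p\|Q\|_2\le \|Q\|_p\le B_p\|Q\|_2 .
\end{equation}

\begin{problem}\label{prob}
Find the best constants in \eqref{Kh}.
\end{problem}

The question of best constants on a Wiener chaos is discussed by Janson \cite[Chapter 5]{J} and Larsson-Cohn \cite{LC}. If $p$ is an even integer, the expansion of moments in cumulants shows that $B_p$ is attained at $g^2-1$. A symmetrization argument, used by Ben-Tal and Nemirovski \cite{BN}, gives $A_1\ge\sqrt2/\pi$. We are not aware of any $p$ other than the even integers for which either constant was known.

The following theorem solves Problem \ref{prob} completely.

\begin{theorem}\label{thm:main}
The equation $\|g\|_p^2=\|g^2-1\|_p/\sqrt2$ has exactly one solution $p_*$ in $(0,2)$, and $p_*>1$. The best constants in \eqref{Kh} are
$$
A_p=\begin{cases}\|g\|_p^2, & 0<p\le p_*,\\[2pt] \|g^2-1\|_p/\sqrt2, & p_*\le p\le 2,\\[2pt] \|g\|_p, & p\ge2,\end{cases}
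\qquad
B_p=\begin{cases}\|g\|_p, & 0<p\le 2,\\[2pt] \|g^2-1\|_p/\sqrt2, & p\ge2.\end{cases}
$$
\end{theorem}

The three expressions correspond to the forms $g_1g_2$ and $g^2-1$, and to the central limit theorem. Numerically $p_*\approx1.63$; this value is not used below. For $p=1$ the theorem reads
$$\frac2\pi\,\|Q\|_2\le \E|Q|\le\sqrt{\frac2\pi}\,\|Q\|_2 .$$

Our approach comes from the work of Myroshnychenko, Tatarko and Yaskin \cite{MTY} on dual volumes of ellipsoids. They rewrite a system of equations for the semi-axes as the vanishing of several moments of one function, and show that this function has too few sign changes for that. Dual volumes are, up to normalization, moments of positive definite Gaussian quadratic forms. Here the forms are indefinite and centered, and we apply the same idea to the Lagrange equations of Problem \ref{prob}. Each positive eigenvalue of an extremal form gives a vanishing moment of a function with only one sign change, and so does each negative eigenvalue. This leaves a one-parameter family of forms, which we handle with a differential equation and the maximum principle. Comparison with the Gaussian law is a separate argument, based on an integral representation of the moments and its analytic continuation in $p$.

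Variational arguments for sums of gamma random variables, based on formula \eqref{var} below and on unimodality, go back to Bock, Diaconis, Huffer and Perlman \cite{BDHP} and to Sz\'ekely and Bakirov \cite{SB}. To count sign changes we use a theorem of Kwa\'snicki \cite{K1}. Our proof also covers Hermitian forms in complex Gaussian variables, that is, sums of exponential variables. In that case the Gaussian lower bound for $p\ge2$ is due to Brazitikos, Tang and Tkocz \cite{BTT}, and the lower bound for $p\le1$ to Melbourne, Roysdon, Tang and Tkocz \cite{MRTT}.

In the last section we obtain sharp moment inequalities for centered log-concave random variables, in ranges of exponents not covered by Eitan \cite{E} or by \cite{MRTT}.

\section{Preliminaries}

A gamma random variable $\gamma$ of shape $\alpha>0$ has the density $x^{\alpha-1}e^{-x}/\Gamma(\alpha)$ on $(0,\infty)$. Its mean and variance are equal to $\alpha$, its $k$-th cumulant is $(k-1)!\,\alpha$, and its characteristic function is $(1-i\xi)^{-\alpha}$. The variable $g^2/2$ has shape $1/2$. We write $\eta,\eta'$ for standard exponential variables, which have shape $1$. Gaussian, gamma and exponential variables denoted by different symbols are always independent.

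If $h\in C^1$ and $h'$ has polynomial growth, integration by parts gives
\begin{equation}\label{Stein}
\E(\gamma-\alpha)h(\gamma)=\E\,\gamma h'(\gamma)=\alpha\,\E h'(\gamma+\eta).
\end{equation}
Let $X=Y+\sigma g+a(\gamma-\alpha)$, where $Y$ is independent of the other variables and has all moments. Let $f\in C^2(\R)$, with $f''$ of polynomial growth. From \eqref{Stein} and its Gaussian analogue we get
\begin{equation}\label{var}
\frac{\partial}{\partial a}\E f(X)=\alpha a\,\E f''(X+a\eta),\qquad \frac{\partial}{\partial \sigma}\E f(X)=\sigma\,\E f''(X).
\end{equation}

For $0<p<2$ we have the classical formula
\begin{equation}\label{Fourier}
|x|^p=c_p\int_0^\infty\frac{1-\cos x\xi}{\xi^{p+1}}\,d\xi,\qquad c_p=\frac2\pi\,\Gamma(p+1)\sin\frac{\pi p}2 .
\end{equation}

A function $v$ on $\R$ is {\it quasi-convex} if $v(s_2)\le\max\{v(s_1),v(s_3)\}$ whenever $s_1<s_2<s_3$. This property is preserved by pointwise limits. A function {\it changes sign at most $k$ times} if its domain can be divided into $k+1$ intervals, on each of which it is non-negative or non-positive.

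The next lemma is a form of Descartes' rule of signs. It is the version with multiplicities of \cite[Lemma 19]{ENT}, which is used in \cite{MTY}.

\begin{lemma}\label{lem:moments}
Let $F$ be a function on $(0,\infty)$ that is not zero almost everywhere. Suppose that $m(r)=\int_0^\infty x^rF(x)\,dx$ converges absolutely for $r$ in an open interval $I$.

{\rm (a)} If $F$ changes sign at most $k$ times, then $m$ has at most $k$ zeros in $I$, counted with multiplicities.

{\rm (b)} If $x_0>0$, $F\le0$ on $(0,x_0)$ and $F\ge0$ on $(x_0,\infty)$, then $x_0^{-r}m(r)$ has a positive derivative on $I$.
\end{lemma}
\begin{proof}
The derivative of $x_0^{-r}m(r)$ is $x_0^{-r}\int_0^\infty x^r\ln(x/x_0)F(x)\,dx$, which gives (b). If $F$ changes sign at $x_0$, then multiplication by $\ln(x/x_0)$ removes this sign change. So (a) follows from Rolle's theorem by induction on $k$.
\end{proof}

Kwa\'snicki proved that smooth densities of extended generalized gamma convolutions are bell-shaped. We need the following special case, and only for $k=1$ and $k=3$.

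\begin{lemma}[\cite{K1}]\label{lem:bell}
Let $\gamma_1,\ldots,\gamma_n$ be gamma variables of arbitrary shapes, let $b_0,\ldots,b_n\in\R$, and let $\sigma>0$. For every $k$, the $k$-th derivative of the density of $b_0+\sigma g+\sum_{j=1}^n b_j\gamma_j$ changes sign exactly $k$ times.
\end{lemma}

\section{Main results}\label{SectionMR}

Fix $\alpha\ge1/2$. Unless stated otherwise, $\gamma,\gamma_0,\gamma_1,\ldots$ have shape $\alpha$. For $t\in[0,1]$ put
$$X_t=a(\gamma_1-\alpha)-b(\gamma_2-\alpha),\qquad\text{where}\quad a,b\ge0,\quad a^2+b^2=1,\quad a-b=t.$$
Thus $X_0=(\gamma_1-\gamma_2)/\sqrt2$ and $X_1=\gamma_1-\alpha$. We will deduce Theorem \ref{thm:main} from the case $\alpha=1/2$ of the following statement.

\begin{theorem}\label{thm:gamma}
Let $X=\sum_{j=1}^na_j(\gamma_j-\alpha)$, where $a_j\in\R$ and $\sum a_j^2=1$. Then
\begin{align*}
\min\{\|X_0\|_p,\|X_1\|_p\}&\le\|X\|_p\le\sqrt\alpha\,\|g\|_p, && 0<p<2,\\
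\sqrt\alpha\,\|g\|_p&\le\|X\|_p\le\|X_1\|_p, && p>2.
\end{align*}
\end{theorem}

To make sure that extremizers exist, we work in the larger class $\cx$ of all variables
$$X=\sigma g+\sum_{j=1}^\infty a_j(\gamma_j-\alpha),\qquad \sigma\ge0,\quad \sigma^2+\alpha\sum_{j=1}^\infty a_j^2=\alpha .$$
This class is compact for convergence in law; cf.\ \cite{NP}. Indeed, order the coefficients so that $|a_j|\le j^{-1/2}$. The characteristic function of $X$ is
$$\exp\Big(-\frac{\alpha\xi^2}2+\alpha\sum_j\omega(a_j\xi)\Big),\qquad \omega(x)=\frac{x^2}2-ix-\ln(1-ix),\quad|\omega(x)|\le\frac{|x|^3}3 .$$
So coordinatewise convergence of the coefficients implies convergence in law. Cumulants of each order are bounded on $\cx$, and hence so are moments. Therefore $\E f(X)$ attains its maximum on $\cx$ whenever $f$ is continuous and has polynomial growth.

We also need a smooth approximation of $|x|^r$. For $0<r<2$ and $\eps>0$ let
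$$h_{r,\eps}(x)=c_r\int_0^\infty(1-\cos x\xi)\,(\eps^2+\xi^2)^{-(r+1)/2}e^{-\eps\xi^2}\,d\xi .$$
By \eqref{Fourier}, $h_{r,\eps}(x)$ increases to $|x|^r$ as $\eps$ decreases to $0$. By Fourier inversion,
\begin{equation}\label{hk}
h_{r,\eps}(x)=\pi c_r\,\eps^{-r-1}\big(k_{r,\eps}(0)-k_{r,\eps}(x)\big),
\end{equation}
where $k_{r,\eps}$ is the density of $W=\sqrt{2\eps}\,g_1+(\gamma'-\gamma'')/\eps$, and $\gamma',\gamma''$ have shape $(r+1)/2$. Since $\gamma'-\gamma''$ has the law of $\sqrt{2\gamma'}\,g_2$, the function $k_{r,\eps}$ is a mixture of centered Gaussian densities. In particular, it is even and $xk_{r,\eps}'(x)<0$ for $x\ne0$.

\begin{lemma}\label{lem:shape}
Let $X\in\cx$ and $v(s)=\E f''(X+s)$.

{\rm (a)} If $f(x)=|x|^p$ with $p>2$, then $v$ is quasi-convex and tends to $+\infty$ at $\pm\infty$.

{\rm (b)} If $f=k_{p,\eps}$ with $0<p<2$, then $\min\{v,0\}$ is quasi-convex and $v$ tends to $0$ at $\pm\infty$.
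\end{lemma}
\begin{proof}
The statements about limits are clear. Since quasi-convexity passes to pointwise limits, we may assume that $X$ has finitely many non-zero coefficients. The function $\rho(s)=\E k_{r,\eps}(X+s)$ is the density of $W-X$, so Lemma \ref{lem:bell} applies to it.

(a) For $p\ge3$ the function $v$ is convex. For $2<p<3$ take $r=p-2$. As $\rho'$ changes sign once, $-\rho$ is quasi-convex. By \eqref{hk}, so is $s\mapsto\E h_{r,\eps}(X+s)$. Now let $\eps\to0$.

(b) Take $r=p$, so that $v=\rho''$. The function $\rho$ is positive and vanishes at $-\infty$ with all its derivatives. Hence the signs of $\rho'''$, from left to right, are $+,-,+,-$. So on four consecutive intervals $v$ increases from $0$, decreases, increases, and decreases to $0$. It is non-negative on the first and the last of them, and the claim follows.
\end{proof}

We now turn the extremal problem into a problem of moments.

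\begin{lemma}\label{lem:reduction}
Let $f$ be one of the functions in Lemma \ref{lem:shape}. Then
$$\max_{X\in\cx}\E f(X)=\max_{0\le t\le1}\E f(X_t).$$
\end{lemma}
\begin{proof}
Let $X$ be a maximizer. Put $v(s)=\E f''(X+s)$ and $u(c)=\E v(c\eta)$, $c\in\R$. By \eqref{var}, the derivative of $\E f(X)$ with respect to the variance $\alpha a_j^2$ of a non-zero summand is $u(a_j)/2$. The derivative with respect to $\sigma^2$ is $u(0)/2$; it is one-sided if $\sigma=0$. We can transfer a small amount of variance from any non-zero summand to any other summand without leaving $\cx$. Hence there is a number $\lambda$ such that
\begin{equation}\label{Lagr}
u(a_j)=\lambda\ \text{ if } a_j\ne0,\qquad v(0)\le\lambda,\qquad v(0)=\lambda\ \text{ if }\sigma>0 .
\end{equation}
Integrating by parts in each variable, we get
$$\E Xf'(X)=\sigma^2u(0)+\alpha\sum_ja_j^2u(a_j)=\alpha\lambda .$$
So $\lambda<0$ if $f=k_{p,\eps}$. In both cases Lemma \ref{lem:shape} shows that $\{v\le\lambda\}$ is a compact interval $[s_-,s_+]$. By \eqref{Lagr}, this interval contains $0$.

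Define $F(x)=(v(\ln x)-\lambda)/x$ for $x\ge1$, and $F(x)=0$ for $0<x<1$. Then
\begin{equation}\label{uF}
c\,(u(c)-\lambda)=\int_0^\infty e^{-s/c}(v(s)-\lambda)\,ds=\int_0^\infty x^{-1/c}F(x)\,dx,\qquad c>0 .
\end{equation}
Thus every positive coefficient of $X$ gives a vanishing moment of $F$. But $F$ is non-positive to the left of $e^{s_+}$ and positive to the right of it. By Lemma \ref{lem:moments}, all positive coefficients, if there are any, have the same value $a$, and $u'(a)>0$.

Suppose that two coefficients are equal to $a$. Replace them by $\sqrt{a^2+\tau}$ and $\sqrt{a^2-\tau}$, and let $u_\tau$ be the function $u$ for the new variable. The derivative of $\E f$ with respect to $\tau$ is
$$\frac\alpha2\Big(u_\tau\big(\sqrt{a^2+\tau}\big)-u_\tau\big(\sqrt{a^2-\tau}\big)\Big).$$
The first integral in \eqref{uF} shows that $u_\tau'(c)$ is jointly continuous near $(\tau,c)=(0,a)$. So the derivative is positive for small $\tau>0$, contrary to maximality. Hence $X$ has at most one positive coefficient. Since $f$ is even, $-X$ is also a maximizer, and $X$ has at most one negative coefficient.

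It remains to show that $\sigma=0$. Suppose that $X=Y+\sigma g$ with $\sigma>0$. For $\tau>0$ the function $w(\tau,s)=\E f(Y+\sqrt\tau g+s)$ is smooth and analytic in $s$. Its derivatives grow polynomially in $s$, locally uniformly in $\tau$, and $2\partial_\tau w=\partial_s^2w$. For small real $c$ consider
$$\Phi(c)=\E\, w\big(\sigma^2-\alpha c^2,\,c(\gamma_0-\alpha)\big).$$
This is the value of $\E f$ at an element of $\cx$, so the smooth function $\Phi$ has a maximum at $0$. Its Taylor series is obtained by applying to $w$, at the point $(\sigma^2,0)$, the formal power series
$$e^{-\alpha c^2\partial_s^2/2}\,e^{-\alpha c\partial_s}(1-c\partial_s)^{-\alpha}=\exp\Big(\alpha\sum_{j\ge3}\frac{c^j\partial_s^j}{j}\Big)=1+\sum_{j\ge3}\beta_jc^j\partial_s^j ,$$
in which all $\beta_j$ are positive. So this Taylor series is $\Phi(0)+\sum_{j\ge3}\beta_jv^{(j-2)}(0)c^j$. The function $v$ is analytic and not constant. Its first non-vanishing derivative at $0$ must therefore be negative and of even order. Then $v$ has a strict local maximum at $0$, with $v(0)=\lambda$. This contradicts Lemma \ref{lem:shape}, since $\lambda<0$ in case (b).

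Thus $X$ or $-X$ has the law of some $X_t$.
\end{proof}

Next we study the remaining one-parameter family.

\begin{lemma}\label{lem:ODE}
Let $N(t)=\E|X_t|^p$. If $0<p<2$, then $N(t)\ge\min\{N(0),N(1)\}$ on $[0,1]$. If $p>2$, then $N$ is non-decreasing on $[0,1]$. Moreover,
\begin{equation}\label{log}
\E X_1^2\ln|X_1|>\E X_0^2\ln|X_0| .
\end{equation}
\end{lemma}
\begin{proof}
We first derive a differential equation for the continuous function $N$. For $a>b>0$ let
$$\psi(a,b)=\E f\big(a(\gamma_1-\alpha)-b(\gamma_2-\alpha)\big).$$
Along with $(a,b)$ we use the coordinates $t=a-b$, $S=a^2+b^2$, in which $ab=(S-t^2)/2$ and
$$\partial_a\partial_b=-\partial_t^2-2t\,\partial_t\partial_S+4ab\,\partial_S^2 .$$
If $f(x)=e^{zx}$ with $z\in i\R$, then $\psi=e^{-\alpha tz}\Delta^{-\alpha}$, where $\Delta=(1-az)(1+bz)=1-tz-abz^2$. Differentiating, we find
$$\partial_t\psi=\frac{\alpha ab\,z^3}{\Delta}\psi,\qquad 2\partial_S\psi=\frac{\alpha z^2}{\Delta}\psi,\qquad \partial_a\partial_b\psi=\frac{\alpha^2ab\,z^4}{\Delta}\psi .$$
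It follows that
\begin{equation}\label{PDE}
\alpha\,\partial_t\Big(\frac{\partial_t\psi}{ab}\Big)=2\,\partial_S\big(\partial_a\partial_b\psi\big),
\end{equation}
because both sides are equal to $2\alpha z\,\partial_t\partial_S\psi$. Equation \eqref{PDE} does not involve $z$, so it holds for every $f\in C_c^\infty(\R)$. By dominated convergence it holds for $f(x)=|x|^p$ in the sense of distributions.

In the latter case $\psi=S^{p/2}N(t/\sqrt S)$. The function $2\partial_a\partial_b\psi$ is homogeneous of degree $p-2$ in $(a,b)$, and at $S=1$ it equals
$$L=p(p-2)(1-t^2)N-\big((4p-5)t-(2p-3)t^3\big)N'-(1-t^2)(2-t^2)N'' .$$
So \eqref{PDE} becomes $4\alpha\big(N'/(1-t^2)\big)'=(p-2)L-tL'$. In terms of $y=N'$ this is
\begin{equation}\label{ODE}
P_2\,y''+P_1\,y'-P_0\,y=R,\qquad 0<t<1,
\end{equation}
where
\begin{align*}
P_2&=t(1-t^2)(2-t^2),\\
P_1&=2(2-p)+(7p-17)t^2+(9-3p)t^4-\frac{4\alpha}{1-t^2},\\
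P_0&=t\Big(\frac{8\alpha}{(1-t^2)^2}+(5p^2-19p+15)(1-t^2)+2p(p-2)t^2\Big),\\
R&=p(2-p)\big((p-2)(1-t^2)+2t^2\big)N .
\end{align*}
This is a linear equation for $N$ with smooth coefficients, and $P_2>0$. Hence $N$ is smooth on $(0,1)$ and satisfies \eqref{ODE} in the classical sense. Also $P_0>0$, since
$$8\alpha\ge4,\qquad 5p^2-19p+15\ge-\frac{61}{20},\qquad 2p(p-2)\ge-2 .$$
Consequently, $y$ has no negative local minimum at a point where $R\le0$, and no positive local maximum at a point where $R\ge0$.

We need two facts about the endpoints.

(i) {\it The function $y$ cannot be negative and non-decreasing on an interval $(0,t_1]$.} Otherwise $N(t)\le N(0)-ct$ on this interval, for some $c>0$. However, comparing characteristic functions, we see that $X_t$ has the law of $t(\gamma-\alpha)+\sqrt{(1-t^2)\gamma}\,g$. A shift does not decrease the absolute moments of a centered Gaussian variable. Conditioning on $\gamma$, we get $N(t)\ge(1-t^2)^{p/2}N(0)$, a contradiction.

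(ii) {\it Neither $y$ nor $-y$ can be positive and non-decreasing on an interval $[t_2,1)$.} Near $t=1$ the function $R$ is bounded, $P_1<0$, $P_0\ge c(1-t)^{-2}$, and $P_2\le4(1-t)$. If $y$ were positive and non-decreasing, \eqref{ODE} would give $y''\ge c'(1-t)^{-3}$ near $1$, with $c'>0$. After three integrations we would get $N(t)\to\infty$ as $t\to1$, whereas $N$ is bounded. The argument for $-y$ is the same.

Let $p>2$, so that $R<0$. Suppose that $y(t_1)<0$. By (i) and (ii), there are points $s_1<s_2\le t_1\le s_3<s_4$ with $y(s_1)>y(s_2)$ and $y(s_3)<y(s_4)$. Then $y$ has a negative local minimum in $(s_1,s_4)$, which is impossible. Hence $y\ge0$.

Now let $0<p<2$. Then $R\le0$ on $(0,t_0]$ and $R\ge0$ on $[t_0,1)$, where $t_0^2=(2-p)/(4-p)$. If $N(t)<\min\{N(0),N(1)\}$ for some $t$, then there are points $t_1<s<t_2$ with $y(t_1)<0=y(s)<y(t_2)$. If $s\le t_0$, use (i) to find $s_1<s_2\le t_1$ with $y(s_1)>y(s_2)$. Then $y$ has a negative local minimum in $(s_1,s)$. If $s\ge t_0$, use (ii) to find $t_2\le s_3<s_4$ with $y(s_3)>y(s_4)$. Then $y$ has a positive local maximum in $(s,s_4)$. Both conclusions are impossible.

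Finally, let $p$ decrease to $2$. The non-decreasing functions $(N-\alpha)/(p-2)$ converge boundedly on $[0,1]$ to $\E X_t^2\ln|X_t|$. If this limit were constant, then the left-hand side of \eqref{ODE}, divided by $p-2$, would tend to zero in the sense of distributions. But $R/(p-2)$ tends to $-4\alpha t^2$. This proves \eqref{log}.
\end{proof}

Our last lemma is the comparison with the Gaussian law. It holds for all shapes. The contour in its proof is the curve on which the characteristic exponent is real. Such curves are studied in \cite{K2} under the name of spines.

\begin{lemma}\label{lem:Gauss}
Let $X=\sum_{j=1}^na_j(\gamma_j-\alpha_j)$, where $\gamma_j$ has shape $\alpha_j>0$, $a_j\ne0$, and $\sum\alpha_ja_j^2=1$. Then $\|X\|_p\le\|g\|_p$ for $0<p\le2$, and $\|X\|_p\ge\|g\|_p$ for $p\ge2$.
\end{lemma}
\begin{proof}
We begin with $p<4$. The characteristic function of $X$ is $e^{-\Psi}$, where
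$$\Psi(z)=\sum_j\alpha_j\big(ia_jz+\ln(1-ia_jz)\big),\qquad \Psi'(z)=\sum_j\frac{\alpha_ja_j^2}{z^{-1}-ia_j}.$$
The function $\Psi$ is holomorphic near $0$ and in the half-plane $\Re z>0$. In this half-plane $\Re\Psi'>0$ and
\begin{equation}\label{asym}
\Psi(z)=iz\sum_j\alpha_ja_j+\ln|z|\sum_j\alpha_j+O(1),\qquad |z|\to\infty .
\end{equation}
In particular, $|\Psi(z)|\to\infty$ as $|z|\to\infty$.

For small $u>0$ the equation $\Psi(z)=u^2/2$ has an analytic solution
\begin{equation}\label{zu}
z(u)=u+i\kappa u^2+O(u^3),\qquad\kappa\in\R .
\end{equation}
Continue it by means of the equation $z'=u/\Psi'(z)$. Along the solution $\Re z$ increases, and $z$ stays bounded as long as $u$ does. So $z(u)$ is defined, and lies in the half-plane, for all $u>0$.

We claim that $|z(u)|\ge u$. The identity $\Psi(z)=z\int_0^1\Psi'(\tau z)\,d\tau$ gives
$$\frac{2\Psi(z)}{z}=\sum_j\alpha_ja_j^2\int_0^1\frac{2\tau\,d\tau}{z^{-1}-i\tau a_j}=\E V,\qquad V=\frac1{z^{-1}-iT},$$
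where $T$ is a real random variable. At $z=z(u)$ this says that $u^2/z=\E V$. Since $\Re V=|V|^2\,\Re(1/z)$, taking real parts yields $u^2=\E|V|^2$. Therefore $u^2\ge|\E V|^2=u^4/|z|^2$, as claimed.

Let $0<p<2$. By \eqref{Fourier},
$$\E|X|^p=c_p\,\Re\int_0^\infty\big(1-e^{-\Psi(z)}\big)z^{-p-1}\,dz .$$
We move the contour to the curve $z(u)$. To justify this, consider the arc of the circle centered at $0$ that joins $|z(u)|$ to $z(u)$. As $u\to0$, the integral over this arc is $O(u^{2-p})$. At both ends of the arc $\Re\Psi\ge0$, and $\Im z$ is monotone along it. So by \eqref{asym}, $\Re\Psi$ is bounded below on the arc, uniformly for large $u$, and the integral over the arc is $O(u^{-p})$ as $u\to\infty$.

Now integrate by parts, and subtract the same formula for $g$, in which $z(u)=u$. We get
\begin{equation}\label{spine}
\E|X|^p-\E|g|^p=\frac{c_p}{p}\int_0^\infty\Big(\frac{z(u)^{-p}+\overline{z(u)}^{\,-p}}2-u^{-p}\Big)\,ue^{-u^2/2}\,du .
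\end{equation}
By \eqref{zu}, the expression in parentheses is $O(u^{2-\Re p})$ near $0$. Hence both sides of \eqref{spine} are analytic in the strip $0<\Re p<4$, and \eqref{spine} holds there. For real $p$ this expression is non-positive, since $|z(u)|\ge u$. As $c_p>0$ on $(0,2)$ and $c_p<0$ on $(2,4)$, the lemma is proved for $p<4$.

Let $p\ge4$, $f(x)=|x|^p$, and $M=\max|a_j|$. For a probability measure $\nu$ on $[-M,M]$ let $Y_\nu$ have the characteristic function
$$\exp\Big(-\xi^2\int\!\!\int_0^1\frac{\tau\,d\tau}{1-i\tau a\xi}\,d\nu(a)\Big).$$
Finitely supported measures give centered sums of gamma and Gaussian variables with variance $1$, and the other $Y_\nu$ are their limits in law. Our $X$ corresponds to $\sum\alpha_ja_j^2\delta_{a_j}$. Cumulants of each order are bounded uniformly in $\nu$. So $\E f(Y_\nu)$ is weakly continuous in $\nu$, and attains its minimum at some $\nu$. For $a\in[-M,M]$ we have
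$$\frac{d}{d\eps}\Big|_{\eps=0+}\E f\big(Y_{(1-\eps)\nu+\eps\delta_a}\big)=\Theta(a)-\int\Theta\,d\nu,$$
where
$$\Theta(a)=\int_0^1\tau\,\E f''(Y_\nu+\tau a\eta)\,d\tau .$$
Indeed, for exponentials $e^{i\xi x}$ the corresponding identity is immediate at every $\eps$, and its integrated form extends to $f$ by approximation. By minimality, $\nu$ is supported on the set where $\Theta$ is minimal. As $\Theta$ is strictly convex, $\nu$ is a point mass. So $Y_\nu$ is Gaussian, or has the law of $\pm Z$, where $Z=(\gamma-\beta)/\sqrt\beta$ and $\gamma$ has some shape $\beta>0$.

By \eqref{Stein}, for $r\ge2$,
\begin{equation}\label{rec}
\E|Z|^r=(r-1)\big(\E|Z|^{r-2}+\beta^{-1/2}\,\E Z|Z|^{r-2}\big).
\end{equation}
The last expectation is a positive multiple of $\int_0^\infty x^{r-1}F(x)\,dx$, where $F(x)=\rho(\beta+x)-\rho(\beta-x)$ and $\rho$ is the density of $\gamma$. For $x>\beta$ we have $F>0$. On $(0,\beta)$ the sign of $F$ is that of $(\beta-1)\ln\frac{\beta+x}{\beta-x}-2x$. This function vanishes at $0$; it is negative if $\beta\le1$ and convex if $\beta>1$. Thus Lemma \ref{lem:moments}(b) applies. Since $\E Z=0$, it gives $\E Z|Z|^{r-2}\ge0$.

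Recall that $\E|g|^r=(r-1)\E|g|^{r-2}$. By \eqref{rec}, the ratio $\E|Z|^r/\E|g|^r$ does not increase when $r$ is replaced by $r-2$. We already know that it is at least $1$ for $2\le r<4$. Hence it is at least $1$ for $r=p$.
\end{proof}

We can now put the pieces together.

{\bf Proof of Theorem \ref{thm:gamma}.} The two inequalities involving $g$ follow from Lemma \ref{lem:Gauss}. For $p>2$, Lemmas \ref{lem:reduction} and \ref{lem:ODE} give $\E|X|^p\le\max_tN(t)=N(1)$. For $0<p<2$, Lemma \ref{lem:reduction} and \eqref{hk} give
$$\E|X|^p\ge\E h_{p,\eps}(X)\ge\min_{0\le t\le1}\E h_{p,\eps}(X_t).$$
By Dini's theorem, $\E h_{p,\eps}(X_t)\to N(t)$ uniformly on $[0,1]$ as $\eps\to0$. It remains to apply Lemma \ref{lem:ODE}.
\qed

\medskip

{\bf Proof of Theorem \ref{thm:main}.} Take $\alpha=1/2$. After diagonalization, $Q$ is a multiple of a variable $X$ from Theorem \ref{thm:gamma}. The variables $\sqrt2X_0$ and $\sqrt2X_1$ have the laws of $g_1g_2$ and $(g^2-1)/\sqrt2$, and $\|g_1g_2\|_p=\|g\|_p^2$. The bounds involving $\|g\|_p$ are approached by the forms $\sum_{j=1}^n(g_j^2-1)$ as $n\to\infty$. So all the bounds of Theorem \ref{thm:gamma} are sharp, and we only have to find the sign on $(0,2)$ of
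$$D(p)=\E\Big|\frac{g^2-1}{\sqrt2}\Big|^p-\E|g_1g_2|^p=\int_0^\infty x^pF(x)\,dx,\qquad p>-1 .$$
Here
$$F(x)=\sqrt2\,\rho(1+\sqrt2x)+\sqrt2\,\rho(1-\sqrt2x)-\frac2\pi K_0(x),$$
where $\rho(w)=(2\pi w)^{-1/2}e^{-w/2}$ for $w>0$, $\rho(w)=0$ for $w\le0$, and
$$K_0(x)=e^{-x}\int_0^\infty\frac{e^{-xw}}{\sqrt{w(w+2)}}\,dw$$
is the modified Bessel function.

On $(0,1/\sqrt2)$ the function $F$ increases, since $\rho$ is convex on $(0,\infty)$ and $K_0$ decreases. To treat the interval $(1/\sqrt2,\infty)$, note that $\phi(w)=e^{w/4}(w+2)^{-1/2}$ increases on $(0,\infty)$. Hence
$$\sqrt{x+1/4}\;e^xK_0(x)=\int_0^\infty s^{-1/2}e^{-s}\,\phi\Big(\frac s{x+1/4}\Big)\,ds$$
decreases, and therefore
$$-\frac{K_0'(x)}{K_0(x)}\ge1+\frac1{2x+1/2}>\frac1{\sqrt2}+\frac1{2x+\sqrt2}=-\frac d{dx}\ln\rho(1+\sqrt2x).$$
So $\rho(1+\sqrt2x)/K_0(x)$ increases. Thus $F$ changes sign at most once on each of the two intervals, and at most three times on $(0,\infty)$.

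By Lemma \ref{lem:moments}, $D$ has at most three zeros, counted with multiplicities. Two of them are $0$ and $2$. Furthermore, $D(1)=2/\sqrt{\pi e}-2/\pi>0$, and $D'(2)>0$ by \eqref{log}. Hence there is a third zero $p_*\in(1,2)$, and $D$ is positive on $(0,p_*)$ and negative on $(p_*,2)$.
\qed

\medskip

Theorem \ref{thm:main} also has a consequence in each fixed dimension $n\ge2$. Spherical harmonics of degree two are the restrictions to $S^{n-1}$ of quadratic forms with zero trace. In polar coordinates, their spherical and Gaussian $L_p$ norms differ by a factor that depends only on $n$ and $p$. Since $x_1x_2$ has zero trace, it minimizes $\|H\|_{L_p(S^{n-1})}/\|H\|_{L_2(S^{n-1})}$ among all such harmonics $H$, for every $0<p\le p_*$.

\section{Moments of centered log-concave random variables}

A random variable is log-concave if it has a log-concave density. Examples are linear functionals of a point distributed uniformly in a convex body. For $p>q>1$, Eitan \cite{E} showed that the maximum of $\|X\|_p/\|X\|_q$ over centered log-concave variables is attained in a one-parameter family. He identified the maximizer when $q=2$ and $p$ is an even integer. Melbourne, Roysdon, Tang and Tkocz \cite{MRTT} found the sharp comparison of $\|X\|_p$ with $\|X\|_1$, and deduced the sharp lower bound for $\|X\|_q/\|X\|_2$ when $q\le1$. Lemma \ref{lem:ODE} allows us to go further.

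\begin{theorem}\label{thm:lc}
Let $X$ be a log-concave random variable with $\E X=0$. For all real $p>q\ge2$,
\begin{equation}\label{lc1}
\|X\|_p\le\frac{\|\eta-1\|_p}{\|\eta-1\|_q}\,\|X\|_q .
\end{equation}
For $1<q<2$,
\begin{equation}\label{lc2}
\|X\|_q\ge\min\Big\{\frac{\Gamma(q+1)^{1/q}}{\sqrt2},\ \|\eta-1\|_q\Big\}\,\|X\|_2 .
\end{equation}
Equality is attained in \eqref{lc1} by $\eta-1$, and in \eqref{lc2} by $\eta-\eta'$ or $\eta-1$.
\end{theorem}

For $a,b\ge0$ put $Z_{a,b}=a(\eta-1)-b(\eta'-1)$. The following reduction is Eitan's. We include a proof for completeness.

\begin{lemma}[\cite{E}]\label{lem:Eitan}
Let $p>q>1$ and let $X$ be as in Theorem \ref{thm:lc}. There are $a,b\ge0$ such that $\|Z_{a,b}\|_q=\|X\|_q$ and $\|Z_{a,b}\|_p\ge\|X\|_p$.
\end{lemma}
\begin{proof}
Let $(a,b)$ lie on the arc $\|Z_{a,b}\|_q=\|X\|_q$. Write $Z=Z_{a,b}$ and $H(s)=\E(Z-s)_+-\E(X-s)_+$. Since $X$ and $Z$ are centered, $H$ and $H'$ vanish at $\pm\infty$, and
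\begin{equation}\label{H}
\E|Z|^r-\E|X|^r=r(r-1)\int_\R|s|^{r-2}H(s)\,ds,\qquad r>1 .
\end{equation}
Also $H''=\rho_Z-\rho_X$, the difference of the densities. If $H$ takes alternating signs at $k$ points, then $H''$ takes alternating signs at $k+2$ points, starting with the same sign.

By log-concavity, the set $J=\{\rho_X\ge\rho_Z\}\cap\{\rho_X>0\}$ meets each side of the point $b-a$ in an interval. So $H''$ cannot take the signs $-,+,-,+,-$ in this order, and $H$ cannot take the signs $-,+,-$.

If $b=0$, then $H''\le0$ to the left of $-a$. In this case $H''$ cannot take the signs $+,-,+,-$, and $H$ cannot take the signs $+,-$. As \eqref{H} vanishes for $r=q$, this gives $\int_0^\infty s^{q-2}H\,ds\ge0$. For $a=0$ the inequality is reversed, by symmetry. Hence we can choose $(a,b)$ on the arc so that
\begin{equation}\label{both}
\int_0^\infty s^{q-2}H(s)\,ds=\int_{-\infty}^0|s|^{q-2}H(s)\,ds=0 .
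\end{equation}

Suppose that $H$ takes the signs $+,-$ on $(0,\infty)$. Then $H\ge0$ on $(-\infty,0)$, and by \eqref{both} it vanishes there. So $J$ contains a negative point, and $H(0)=H'(0)=0$. The latter implies that $H''$ takes the signs $+,-,+,-$ on $(0,\infty)$. This contradicts the description of $J$. Thus on $(0,\infty)$ either $H=0$, or $H$ is first non-positive and then non-negative. By \eqref{both} and Lemma \ref{lem:moments}(b), $\int_0^\infty s^{p-2}H\,ds\ge0$. The negative half-line is treated in the same way, and \eqref{H} completes the proof.
\end{proof}

{\bf Proof of Theorem \ref{thm:lc}.} By Lemma \ref{lem:Eitan} and symmetry, it is enough to consider $X=Z_{a,b}$ with $a\ge b\ge0$. Then \eqref{lc2}, and \eqref{lc1} with $q=2$, follow from Lemma \ref{lem:ODE} with $\alpha=1$.

Let $p>q>2$. By \eqref{var}, both partial derivatives of $\E|Z_{a,b}|^q$ are positive for $a>b>0$. So we can parametrize the curve $\|Z_{a,b}\|_q=1$, $a>b>0$, by $a$. Denoting the derivative along this curve by a dot, we have $\dot b<0$. It suffices to show that $\E|Z_{a,b}|^p$ does not decrease along the curve.

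With $t=a-b$, the density of $|Z_{a,b}|$ is the continuous function
$$w(x)=\frac1{a+b}\begin{cases}2e^{b/a-1}\cosh(x/a),&0<x\le t,\\[2pt] e^{-(x+t)/a}+e^{-(x-t)/b},&x\ge t .\end{cases}$$
On $(0,t)$ we have $\partial_aw<0$ and $\partial_bw>0$, so $\dot w<0$. On $(t,\infty)$,
$$\dot w(x)=(d_1+d_2x)e^{-x/a}+(d_3+d_4x)e^{-x/b},\qquad d_2>0 .$$
This function has at most three zeros and is positive for large $x$. Hence the number of sign changes of $\dot w$ on $(0,\infty)$ is odd and at most four, so it is at most three.

The derivative of $\E|Z_{a,b}|^r$ along the curve is $m(r)=\int_0^\infty x^r\dot w(x)\,dx$. By Lemma \ref{lem:moments}, $m$ has at most three zeros in $(-1,\infty)$, counted with multiplicities. It vanishes at $0$ and $q$, and is positive for large $r$. The quantity $(a-b)/\sqrt{a^2+b^2}$ increases along the curve. So by Lemma \ref{lem:ODE} the ratio $\|Z_{a,b}\|_q/\|Z_{a,b}\|_2$ does not decrease, which means that $m(2)\le0$.

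Suppose that $m(p)<0$. Then $m$ has a third zero in $(p,\infty)$, all three zeros are simple, and there are no others. Hence $m>0$ on $(0,q)$, which contradicts $m(2)\le0$. So $m(p)\ge0$, as required.
\qed

\medskip

In geometric terms, let $K\subset\R^n$ be a convex body of volume one with centroid at the origin. Let $Z_p(K)$ be its $L_p$-centroid body, whose support function is $\big(\int_K|\langle x,\theta\rangle|^p\,dx\big)^{1/p}$. Then \eqref{lc1} gives
$$Z_p(K)\subset\frac{\|\eta-1\|_p}{\|\eta-1\|_q}\,Z_q(K),\qquad p>q\ge2 .$$
Cones of growing dimension show that no smaller factor works for all $n$.

\end{document}
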